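# Embeddings and isomorphisms of divergence-free Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Xu decided when two of Xu's divergence-free Lie algebras $\mathcal S(\ell_1,\ell_2,\ell_3;\rho,\Gamma)$ of rank at least 3 are isomorphic. We decide when one embeds in another, for every pair of ranks $\geq 2$, and we do the same for the algebras of Witt type. We also extend the isomorphism theorem to all ranks $\ge 2$ and to twists $\rho\notin\Gamma$. The main tool is a rigidity theorem for actions of finite rank on fields, which needs neither a grading nor local finiteness.

## 1. Introduction

Throughout, $F$ is any field of characteristic 0. Commutative algebras and their homomorphisms are unital.

### The algebras

A *datum* $(E,U,\Gamma,\rho)$ consists of a vector space $E$ of finite dimension $n\ge2$ (the *rank*), a subspace $U$, an additive subgroup $\Gamma$, and an element $\rho\in E$. We write $V$ for the span of $\Gamma$ and require $U+V=E$. Put
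$$A=\operatorname{Sym}(U)\otimes F[\Gamma],$$
with generators $t_u$ ($u\in U$) and $x^\alpha$ ($\alpha\in\Gamma$). The space $D=E^*$ acts on $A$ by commuting derivations:
$$\partial(t_u)=\langle u,\partial\rangle,\qquad \partial(x^\alpha)=\langle\alpha,\partial\rangle x^\alpha .$$
Let $W=A\otimes D$. For a basis $\partial_1,\dots,\partial_n$ of $D$ and $X=\sum X^i\partial_i\in W$, set
$$\operatorname{div}_0X=\sum_i\partial_i(X^i),\qquad \operatorname{div}X=\operatorname{div}_0X-\langle\rho,X\rangle .$$
Let $S=\ker(\operatorname{div})$, and let $L$ be the second derived algebra of $S$. The algebra $L$ is simple (Corollary 2.5). Primes denote the objects attached to a second datum.

For $\rho\in\Gamma$, the algebra $S$ is the algebra $\mathcal S(\ell_1,\ell_2,\ell_3;\rho,\Gamma)$ of [X] and [SX, (1.26)], where
$$\ell_1=\dim E/V,\qquad \ell_2=\dim (U\cap V),\qquad \ell_3=\dim E/U .$$
For $n\ge3$, the spanning set in [SX, (2.5)] spans $L$. This can be smaller than $S$, for example when $U=0$ and $\rho=0$. Our theorems cover both algebras.

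### Previous results

Su and Xu [SX] found the isomorphism classes for $n\ge3$ and $\rho\in\Gamma$, extending the graded case of Đoković and Zhao [DZ2]. Su, Xu and Zhang [SXZ] did the same for $W$. In rank two the algebras are of Block or Hamiltonian type, and their isomorphisms were studied in [DZ1, SZ, Su]. Automorphisms in the polynomial case were determined by Bavula [Ba] and by Kraft and Regeta [KR]. For vector fields on smooth affine curves, Buzaglo and Ingalls [BI] recently showed that nonzero endomorphisms come from étale maps.

All these results compare algebras that turn out to have equal rank. To my knowledge, no embedding criterion for Xu's algebras was known, even in equal rank.

### New results

Call a group homomorphism $g:\Gamma\to\Gamma'$ *admissible* if there is a linear map
$$\pi:V_g:=\operatorname{span}_F g(\Gamma)\longrightarrow V\qquad\text{with}\qquad \pi(g\alpha)=\alpha\quad(\alpha\in\Gamma).$$
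Such a $\pi$ is unique and surjective. The map $g$ itself need not extend to an $F$-linear map. Put
$$U_g=U\cap\pi(U'\cap V_g),\qquad s(g)=\dim U/U_g,\qquad c(g)=\dim E'/V_g .$$

**Theorem A (embeddings).** *Let $n,n'\ge2$ be arbitrary, $\rho\in\Gamma$ and $\rho'\in\Gamma'$. The following are equivalent.*

1. *$S$ embeds in $S'$.*
2. *$L$ embeds in $L'$.*
3. *Some admissible $g$ satisfies one of these conditions:*
   - **(I)** $U'+F\rho'\not\subseteq V_g$ *and* $s(g)\le c(g)$;
   - **(II)** $U'+F\rho'\subseteq V_g$, $\ U\subseteq\pi(U')$ *and* $\pi(\rho')=\rho$.

*Moreover, $W$ embeds in $W'$ if and only if $L$ embeds in $W'$, if and only if some admissible $g$ has $s(g)\le c(g)$.*

For Laurent polynomial rings the criterion becomes numerical.

**Corollary.** *Let $a+b\ge2$ and $a'+b'\ge2$. Then $\mathcal S(a,0,b;\rho,\mathbb Z^b)$ embeds in $\mathcal S(a',0,b';\rho',\mathbb Z^{b'})$ if and only if $b\le b'$, $a+b\le a'+b'$, and at least one of the following holds:*

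- $a'>0$;
- $b<b'$ *and* $\rho'\ne0$;
- $a=0$ *and $\rho'=g\rho$ for some injective homomorphism $g:\mathbb Z^b\to\mathbb Z^{b'}$.*

Indeed, here admissible means injective, $s(g)=a$ and $c(g)=a'+b'-b$. For two tori of equal dimension with nonzero twists, the condition says that the gcd of the entries of $\rho$ divides that of $\rho'$.

**Theorem B (isomorphisms).** *Let $n,n'\ge2$, and let $\rho\in E$ and $\rho'\in E'$ be arbitrary. Then $S\cong S'$ if and only if $L\cong L'$, if and only if there is a linear isomorphism $g:E\to E'$ with $gU=U'$, $g\Gamma=\Gamma'$ and*
$$g\rho=\rho'\quad\text{if }V+F\rho=E,\qquad\qquad g\rho-\rho'\in\Gamma'\quad\text{if }V+F\rho\ne E .$$

For $n\ge3$, $\rho\in\Gamma$ and $\rho'\in\Gamma'$, this is the main theorem of [SX]. In rank two it overlaps with [DZ1, SZ, Su], and it corrects one case of [SZ] (Remark 7.1).

Both theorems rest on a more general result. A *simple triple* $(A,D,\rho)$ consists of:

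- a commutative $F$-algebra $A$;
- a space $D$ of commuting derivations with basis $\partial_1,\dots,\partial_n$, $n\ge2$, such that the common kernel of $D$ is $F$ and the only $D$-stable ideals are $0$ and $A$;
- a form $\rho=(\rho_1,\dots,\rho_n)\in\Omega:=A\otimes D^*$ that is closed, meaning $\partial_i\rho_j=\partial_j\rho_i$.

Define $W$, $\operatorname{div}$, $S$ and $L$ as before.

Every datum gives a simple triple. Indeed, $D$ acts locally finitely on $A$ with eigenvalues in $F$, so a nonzero stable ideal contains a common eigenvector. The common eigenvectors are the nonzero scalar multiples of the units $x^\alpha$.

**Theorem C (rigidity).** *Let $(A,D,\rho)$ be a simple triple.*

1. *Let $K\supseteq F$ be an algebraically closed field. Let $\varphi:L\to\operatorname{Der}_FK$ be a nonzero Lie homomorphism with $r=\dim_KK\varphi(L)<\infty$. Call an $F$-algebra homomorphism $f:A\to K$ equivariant if $\varphi(X)\circ f=f\circ X$ for all $X\in L$. Then the equivariant homomorphisms form a nonempty finite set $\{f_1,\dots,f_k\}$. They are injective, and $kn\le r$.*
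2. *Let $(A',D',\rho')$ be another simple triple. The isomorphisms $L\to L'$, and also the isomorphisms $S\to S'$, are exactly the maps $X\mapsto fXf^{-1}$, where $f:A\to A'$ is an algebra isomorphism with $fWf^{-1}=W'$ and $\operatorname{div}'(fXf^{-1})=f(\operatorname{div}X)$ for all $X\in W$. The map $f$ is unique.*

Part 2 is a statement of classical type. The idea of recovering points from subalgebras goes back to Shanks and Pursell [SP] and was developed algebraically in [G, Si]. Simplicity results in settings close to ours are in [Sk, X, BP]. The difference operators in Lemma 2.4 are modelled on the differentiators of [BF].

Part 1 is what lets us compare different ranks. There the $f_i$ need not take values in the target ring. For example, take two points $(x_i,y_i)$ of the plane and write $y_i=p+qx_i$. The diagonal action of polynomial vector fields preserves the polynomial ring $F[x_1+x_2,\,x_1x_2,\,p,\,q]$, a familiar chart of the Hilbert scheme. The two maps $f_i$ are conjugate over its fraction field. For this reason the proof of Theorem A uses norms and traces.

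## 2. The simple algebra $L$

In Sections 2 and 3, $(A,D,\rho)$ is a simple triple. For $a\in A$, define $da\in\Omega$ by $\langle da,X\rangle=X(a)$.

**Lemma 2.1.**

(a) *A derivation of a commutative $\mathbb Q$-algebra $R$ that preserves an ideal $I$ preserves every prime $P$ minimal over $I$.*

(b) *For every field $K\supseteq F$, the algebra $A_K=K\otimes A$ gives a simple triple over $K$.*

(c) *$A$ is a domain, the $\partial_i$ are linearly independent over $A$, and the forms $da$ generate $\Omega$ as an $A$-module.*

*Proof.* (a) Call the derivation $\theta$. The kernel of the ring homomorphism $R\to(R/P)[[z]]$, $a\mapsto\sum\theta^m(a)z^m/m!$, is a $\theta$-stable prime between $I$ and $P$. So it equals $P$.

(b), (c) By (a), a minimal prime of $A$ is $D$-stable, hence zero.

Let $N\neq0$ be a submodule of a free $A$-module, stable under the coordinatewise action of $D$. We claim that $N$ contains a nonzero vector with coordinates in $F$. Choose a minimal nonempty support of an element of $N$, and a coordinate in that support. The values of this coordinate on the elements of $N$ supported there form a nonzero $D$-stable ideal. So one such element has this coordinate equal to 1. Its derivatives have smaller support and therefore vanish, which proves the claim.

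Applied to a $D$-stable ideal of $A_K$, the claim gives (b). Applied to the module of relations among the $\partial_i$, it gives their independence. Hence some determinant $\det(\partial_ia_j)$ is nonzero. These determinants generate a $D$-stable ideal, which must be $A$. By Cramer's rule the $da$ generate $\Omega$. ∎

Put $\nabla_i=\partial_i-\rho_i$. Since $\rho$ is closed, these operators commute, and
$$\operatorname{div}(aX)=X(a)+a\operatorname{div}X,\qquad \operatorname{div}[X,Y]=X(\operatorname{div}Y)-Y(\operatorname{div}X).\tag{1}$$
The same identities hold for $\operatorname{div}_2:=\operatorname{div}_0-2\langle\rho,\cdot\rangle$.

View $\beta\in\bigwedge_A^2W$ as a skew matrix, with $(X\wedge Y)^{ij}=X^iY^j-X^jY^i$. Set $\delta\beta=\sum_{i,j}\nabla_j(\beta^{ij})\partial_i$. Then $\delta\beta\in S$, and the Leibniz rule gives
$$\delta(X\wedge Y)=[Y,X]+(\operatorname{div}Y)X-(\operatorname{div}X)Y.\tag{2}$$
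For $u\in A$ and $\omega\in\Omega$ write
$$D_{pq}(u)=\delta(u\,\partial_p\wedge\partial_q)=(\nabla_qu)\partial_p-(\nabla_pu)\partial_q,\qquad \sigma_{pq}(\omega)=\omega_q\partial_p-\omega_p\partial_q .$$
Define an $A$-module $M$ and a differential operator $T:M\to W$ of order at most 2 by
$$M=\textstyle\bigwedge^2_AW,\quad T=\delta\quad(n\ge3);\qquad\qquad M=W,\quad T=D_{12}\circ\operatorname{div}_2\quad(n=2).$$
For $n=2$ and $X\in S$, formula (2) gives
$$[X,D_{12}(u)]=D_{12}\big(X(u)-\langle\rho,X\rangle u\big)=T(uX).\tag{3}$$
By (2) and (3), $T(M)$ is an ideal of $S$ that contains the second derived algebra. For now we write $L=T(M)$. Corollary 2.5 shows that this agrees with the definition in Section 1.

**Lemma 2.2.** *There are finitely many $c_j\in A$ with $W=\sum_jc_jL$.*

*Proof.* For $n\ge3$ and $a,u\in A$ we have
$$u\,\sigma_{pq}(da)=D_{pq}(au)-aD_{pq}(u).$$
For $n=2$, $a,b,u\in A$ and $Y\in W$ we have
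$$u\big(Y(a)\sigma_{12}(db)+Y(b)\sigma_{12}(da)\big)=T(abuY)-aT(buY)-bT(auY)+abT(uY).$$
In each case, call the vector field multiplying $u$ on the left $Z$. Then $AZ$ lies in a finite sum of spaces $cL$.

Since the $da$ generate $\Omega$, the $A$-span of these fields $Z$ contains the same expressions with $da,db$ replaced by arbitrary forms. Taking coordinate forms shows that it contains every $\partial_p$. Hence finitely many of the fields $Z$ generate $W$. ∎

In particular, an $L$-stable ideal of $A$ is $0$ or $A$. Also $\dim_F A=\infty$, since a finite field extension of $F$ has no nonzero $F$-derivations. Therefore $\dim_FL=\infty$.

For a subspace $\mathfrak h\subseteq S$, define the ideal
$$J(\mathfrak h)=\{c\in A: T(cM)\subseteq\mathfrak h\}.$$

**Lemma 2.3.** *If $X\in S$ and $[X,\mathfrak h]\subseteq\mathfrak h$, then $X$ preserves $J(\mathfrak h)$.*

*Proof.* For $n\ge3$, let $\mathcal L_X$ be the Lie derivative on $M=\bigwedge^2_AW$. For $n=2$, put $\mathcal L_XY=[X,Y]-\langle\rho,X\rangle Y$. In both cases
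$$\mathcal L_X(c\beta)=X(c)\beta+c\mathcal L_X\beta,\qquad [X,T\beta]=T(\mathcal L_X\beta).$$
For $n\geq 3$, the second identity follows from (1), (2) and the Jacobi identity. For $n=2$ it follows from (3), because (1) for $\operatorname{div}_2$ gives
$$\operatorname{div}_2(\mathcal L_XY)=X(\operatorname{div}_2Y)-\langle\rho,X\rangle\operatorname{div}_2Y.$$
Thus for $c\in J(\mathfrak h)$ we get $T(X(c)\beta)=[X,T(c\beta)]-T(c\mathcal L_X\beta)\in\mathfrak h$. ∎

**Lemma 2.4.** *If $0\ne X\in S$, then $J([L,[L,X]])\ne0$.*

*Proof.* Fix $a\in A$. For a differential operator $P$ of order at most $i$ from $A$ to an $A$-module, put $[P,a](u)=P(au)-aP(u)$. The $i$-fold commutator with $a$ has the form $u\mapsto i!\,u\,P^\sharp$, which defines the symbol $P^\sharp$.

Let $R$ be another such operator, of order at most $j$, and let $*$ be an $A$-bilinear product with values in $M$. Put $\Psi(u,v)=P(u)*R(v)$ and $(\Delta\Psi)(u,v)=\Psi(au,v)-\Psi(u,av)$. Then
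$$\Delta\Psi(u,v)=[P,a](u)*R(v)-P(u)*[R,a](v),$$
and by iteration
$$\Delta^{i+j}\Psi(u,v)=(-1)^j(i+j)!\;uv\;P^\sharp*R^\sharp .$$
Consequently, if all $T\Psi(u,v)$ lie in $[L,[L,X]]$, then $P^\sharp*R^\sharp$ lies in the submodule
$$M_0=\{\beta\in M:T(A\beta)\subseteq[L,[L,X]]\}.$$

For $n\ge3$, take $P=D_{pq}$, $R(v)=[X,D_{rs}(v)]$ and $*=\wedge$, so $(i,j)=(1,2)$. By (2), $T\Psi(u,v)=[R(v),P(u)]$. Hence
$$X(a)\,\sigma_{pq}(da)\wedge\sigma_{rs}(da)\in M_0 .$$
For $n=2$, take $P(u)=\operatorname{div}_2(uX)$, $R(v)=[X,T(vX)]$ and scalar multiplication, so $(i,j)=(1,3)$. By (3), $T\Psi(u,v)=[R(v),T(uX)]$. Hence
$$X(a)^3\sigma_{12}(da)\in M_0 .$$

Let $Q=\operatorname{Frac}A$. Choose $a_1,\dots,a_n$ whose differentials form a $Q$-basis of $Q\otimes_A\Omega$. We may assume $X(a_1)\ne0$. Adding $a_1$ to the others where necessary, we may assume $X(a_m)\ne0$ for all $m$. Let $Y_1,\dots,Y_n$ be the dual basis.

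The fields $\sigma_{pq}(da_m)$ span $\ker da_m$ over $Q$. So for $n=2$, the space $QM_0$ contains $Y_1$ and $Y_2$. For $n\ge3$ it contains each $Y_p\wedge Y_q$, as we see by taking $m\ne p,q$. Thus $M/M_0$ is a finitely generated torsion module, and $cM\subseteq M_0$ for some $c\ne0$. ∎

**Corollary 2.5.** *$L$ is simple, has zero centralizer in $S$, and is the second derived algebra of $S$.*

*Proof.* Let $\mathfrak h\subseteq S$ be a nonzero subspace with $[L,\mathfrak h]\subseteq\mathfrak h$. By Lemmas 2.3 and 2.4, $J(\mathfrak h)$ is nonzero and $L$-stable. So it equals $A$, and $\mathfrak h\supseteq L$. In particular no line centralizes $L$. It follows that $L$ is simple and $L=[L,L]$. We have already seen that $L$ contains the second derived algebra of $S$. ∎

## 3. Proof of Theorem C

**Proposition 3.1.** *Let $F$ be algebraically closed, and let $\mathfrak h\subsetneq L$ be a subalgebra of finite codimension.*

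(a) *Every nonzero $\mathfrak h$-stable prime $P$ of $A$ has $A/P=F$.*

(b) *The ideal generated by $\mathfrak h(A)$ is nonzero and proper.*

*Proof.* (a) By Lemma 2.2, $A\mathfrak h$ has finite codimension in $W$. Since $P$ is not $D$-stable, some $p\in P$ has $W(p)\not\subseteq P$. The $A$-linear map $W\to A/P$, $Y\mapsto Y(p)$, kills $A\mathfrak h$. Its image is therefore a nonzero finite-dimensional ideal of the domain $A/P$. So $A/P$ is finite-dimensional and equals $F$.

(b) Let $\mathfrak h_1=\ker(\mathfrak h\to\mathfrak{gl}(L/\mathfrak h))$ and $\mathfrak h_2=\ker(\mathfrak h_1\to\mathfrak{gl}(L/\mathfrak h_1))$. These subalgebras have finite codimension in $L$, so there is $0\ne X\in\mathfrak h_2$. Then $[L,[L,X]]\subseteq\mathfrak h$.

By Lemmas 2.3 and 2.4, $J(\mathfrak h)$ is nonzero and $\mathfrak h$-stable. It is proper because $\mathfrak h\ne L$. A prime $P$ minimal over it is $\mathfrak h$-stable, so $A=F+P$ by (a). Hence $0\ne\mathfrak h(A)\subseteq P$. ∎

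*Proof of Theorem C(1).* The algebra $K\otimes L$ is the algebra $L$ of the triple $A_K$. Define
$$\Phi:K\otimes L\to\operatorname{Der}_FK,\qquad c\otimes X\mapsto c\,\varphi(X).$$
Its kernel $\mathfrak h$ has codimension $r>0$ over $K$. For $X\in L$, consider the operators
$$\hat X=\varphi(X)\otimes1+1\otimes\operatorname{ad}X\ \text{ on }K\otimes L,\qquad \check X=\varphi(X)\otimes1+1\otimes X\ \text{ on }A_K .$$
For $\xi\in K\otimes L$ and $a\in A_K$, direct expansion gives
$$\Phi(\hat X\xi)=[\varphi(X),\Phi(\xi)],\qquad \check X(\xi(a))=(\hat X\xi)(a)+\xi(\check Xa).\tag{4}$$
Thus $\hat X$ preserves $\mathfrak h$. If $\eta=\sum c_j\otimes X_j\in\mathfrak h$, then $\sum c_j\hat X_j=\operatorname{ad}\eta$. So $\mathfrak h$ is a $K$-subalgebra.

By Proposition 3.1(b), the ideal $I$ generated by $\mathfrak h(A_K)$ is nonzero and proper. By (4), it is stable under the derivations $\check X$. Let $\mathfrak m$ be a prime minimal over $I$. It is stable under every $\check X$ by Lemma 2.1(a). It is stable under $\mathfrak h$ because it contains $\mathfrak h(A_K)$. By Proposition 3.1(a), $A_K/\mathfrak m=K$.

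Let $f:A\to K$ be the resulting homomorphism. Applying $\check X$ to $1\otimes a-f(a)\otimes1\in\mathfrak m$ gives $f(Xa)=\varphi(X)f(a)$. So an equivariant homomorphism exists. The kernel of any equivariant homomorphism is $L$-stable, hence zero.

Now let $f_1,\dots,f_k$ be distinct equivariant homomorphisms, and let $\mathfrak m_i\subset A_K$ be the kernels of their $K$-linear extensions. We claim that
$$\operatorname{ev}:K\otimes L\to K^{kn},\qquad c\otimes X\mapsto\big(c\,f_i(X^l)\big)_{i,l},\quad\text{is surjective.}\tag{5}$$
For a single $f_i$ this follows from $AL=W$. To separate the points, choose $u\in A_K$ with $u\equiv1 \bmod \mathfrak m_i^3$ and $u\in\mathfrak m_j^3$ for $j\ne i$. Since $T$ has order at most 2, the field $T(u\beta)$ has the same value as $T\beta$ at $\mathfrak m_i$ and vanishes at the other $\mathfrak m_j$. This proves (5).

If $\Phi(\xi)=0$, equivariance gives $\xi(A)\subseteq\mathfrak m_i$ for all $i$. Then $\operatorname{ev}(\xi)=0$ by Lemma 2.1(c). Hence $\operatorname{ev}$ factors through $\Phi$, and $kn\le r$. ∎

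Suppose now that $(A',D',\rho')$ is a simple triple and $\varphi:L\to W'$ is a nonzero homomorphism. Let $K$ be an algebraic closure of $Q'=\operatorname{Frac}A'$. Derivations of $A'$ extend uniquely to $K$, and the extensions commute with $\operatorname{Gal}(K/Q')$. So part (1) applies with $r\le n'$, and the Galois group permutes the $f_i$.

**Lemma 3.2.** *Let $R\subseteq K$ be the algebra generated by all the $f_i(A)$. Then $c\,(R\cap Q')\subseteq A'$ for some nonzero $c\in A'$.*

*Proof.* Choose $a\in A$ with $\partial_1a\ne0$. For $f=f_i$, Lemma 2.2 gives
$$f(A)\,f(\partial_1a)\subseteq f(W(a))=\sum_jf(c_j)\,\varphi(L)(fa)\subseteq\sum_{j,l}A'\,f(c_j)\,\partial'_l(fa).$$
Since $f(\partial_1a)\neq0$, each $f_i(A)$ lies in a finitely generated $A'$-submodule of $K$. So $R$ lies in the product of these modules, which is also finitely generated. Apply a $Q'$-linear projection $K\to Q'$ and clear denominators. ∎

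*Proof of Theorem C(2).* Let $\varphi:L\to L'$ be an isomorphism. Part (1) for $\varphi$ and $\varphi^{-1}$ gives $n=n'$ and $k=1$. The unique equivariant $f$ is Galois invariant, so $f(A)\subseteq Q'$.

The ideal $\{c\in A':cf(A)\subseteq A'\}$ is nonzero by Lemma 3.2, and it is $L'$-stable by equivariance. So it equals $A'$, and $f(A)\subseteq A'$. The same construction for $\varphi^{-1}$ gives $f':A'\to A$. Uniqueness, applied to the identity maps of $L$ and $L'$, shows that $f'=f^{-1}$.

Thus $\varphi(X)=fXf^{-1}$. We have $W=AL$, and $\operatorname{div}(aX)=X(a)$ for $X\in L$. Hence $f$ carries $W$ onto $W'$ and $\operatorname{div}$ to $\operatorname{div}'$.

By Corollary 2.5, an isomorphism $S\to S'$ restricts to an isomorphism $L\to L'$ and is determined by this restriction. Conversely, every $f$ as in the statement induces isomorphisms $S\to S'$ and $L\to L'$. ∎

## 4. Facts about the rings $\operatorname{Sym}(U)\otimes F[\Gamma]$

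From now on all triples come from data. We regard $E\subset\Omega$ as the space of constant forms, so that $dt_u=u$ and $dx^\alpha=x^\alpha\alpha$. A constant form is exact if and only if it lies in $U$, as one sees from the coefficient of $x^0$.

Choose a total order on the torsion-free group $\Gamma$, compatible with addition. Comparing extreme terms shows that the units of $A$ are the elements $cx^\alpha$ with $c\in F^\times$.

The order also embeds $Q=\operatorname{Frac}A$ in the field of Hahn series $\sum p_\alpha x^\alpha$ with well-ordered support and coefficients in $\operatorname{Frac}\operatorname{Sym}(U)$. Let $\operatorname{ct}$ denote the coefficient of $x^0$. If $\theta\in D$ annihilates $U$, it acts on these series by multiplying $p_\alpha$ by $\langle\alpha,\theta\rangle$. Hence
$$\operatorname{ct}(\theta q)=0\qquad(q\in Q,\ \theta\in U^\perp).\tag{6}$$

**Lemma 4.1.** *If $y\in Q$, $0\ne c\in A$ and $cy^m\in A$ for all $m\ge1$, then $y\in A$.*

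*Proof.* Choose a finitely generated subgroup $\Gamma_0\subseteq\Gamma$ such that $A_0=\operatorname{Sym}(U)\otimes F[\Gamma_0]$ contains $c$ and $y\in\operatorname{Frac}A_0$. The $A_0$-module $A$ is free with a basis containing 1, so $A\cap\operatorname{Frac}A_0=A_0$. Thus $cy^m\in A_0$ for all $m$. Since $A_0$ is a unique factorization domain, $y\in A_0$. ∎

**Lemma 4.2.** *Let $e_1,\dots,e_m\in E$ be linearly independent modulo $U$, and let $a_1,\dots,a_m\in A$. Then the forms $e_i+da_i$ are linearly independent over $Q$ modulo $Q\otimes U$.*

*Proof.* Choose $\theta_1,\dots,\theta_m\in U^\perp$ dual to the $e_i$. The determinant of $(\langle e_i+da_i,\theta_j\rangle)$ is 1 plus the sum of the nonempty principal minors of $(\theta_ja_i)$. Each such minor is a Jacobian determinant. It therefore lies in $\sum_j\theta_j(A)$, by the identity $db_1\wedge\dots\wedge db_h=d(b_1\,db_2\wedge\dots\wedge db_h)$. By (6), the determinant has constant term 1, so it is nonzero. ∎

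The *determinant* of $n$ forms means the determinant of their coefficients in a basis of $E$.

**Lemma 4.3.** *Let $\omega_1,\dots,\omega_n\in\Omega$ be closed, with determinant in $F^\times x^\gamma$. Then the dual basis $\xi_1,\dots,\xi_n$ of $W$ consists of commuting fields, and $\operatorname{div}_0\xi_i=-\langle\gamma,\xi_i\rangle$.*

*Proof.* By Cartan's formula, the Lie derivative along $\xi_i$ kills each $\omega_j$. So it kills each $\xi_j$, and it kills $\nu=\omega_1\wedge\dots\wedge\omega_n$. Its value on $\nu$ is $(\langle\gamma,\xi_i\rangle+\operatorname{div}_0\xi_i)\nu$. ∎

**Lemma 4.4.** *Let $P\subset E$ be a subspace of codimension $c$. Let $\gamma\in\Gamma$ satisfy $U+F\gamma\not\subseteq P$. Then there are $b_1,\dots,b_c\in A$ such that a basis of $P$ together with $db_1,\dots,db_c$ has determinant in $F^\times x^\gamma$.*

*Proof.* If $\gamma\notin P$, put $e_1=\gamma$. Otherwise choose $e_1\in U\setminus P$. Complete $e_1$ to a basis of $E/P$ by elements $e_2,\dots,e_c\in U\cup\Gamma$.

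For $j\ge2$, put $b_j=t_{e_j}$ if $e_j\in U$, and $b_j=x^{e_j}$ otherwise. Then
$$db_2\wedge\dots\wedge db_c=x^{\gamma_0}e_2\wedge\dots\wedge e_c,$$
where $\gamma_0\in\Gamma$ lies in the span of $e_2,\dots,e_c$.

Put $b_1=x^{\gamma-\gamma_0}$ if $\gamma\notin P$, and $b_1=t_{e_1}x^{\gamma-\gamma_0}$ otherwise. In both cases $db_1\equiv x^{\gamma-\gamma_0}e_1$ modulo the $A$-span of $P,e_2,\dots,e_c$. ∎

## 5. Theorem A: necessity

Clearly (1) implies (2). Let $\varphi:L\to W'$ be an embedding. We construct an admissible $g$ with $s(g)\le c(g)$. We then show that $g$ satisfies (II) whenever $\varphi(L)\subseteq S'$ and $U'+F\rho'\subseteq V_g$. This proves all the necessity statements.

**Step 1: norms and traces.** Let $f_1,\dots,f_k:A\to K=\overline{Q'}$ be all the equivariant homomorphisms. For $a\in A$, the elements $\prod_if_i(a)$ and $\sum_if_i(a)$ are Galois invariant. They lie in $A'$ by Lemmas 3.2 and 4.1.

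The product is multiplicative in $a$, so it sends units to units. Hence there is a group homomorphism $g:\Gamma\to\Gamma'$ with
$$\prod_if_i(x^\alpha)\in F^\times x^{g\alpha}.$$
For $u\in U$, put $\tau_u=\sum_if_i(t_u)\in A'$.

**Step 2: lifting constant fields.** We claim that for each $\partial\in D$ there is $\tilde\partial\in Q'\otimes D'$ with
$$\langle g\alpha,\tilde\partial\rangle=\langle\alpha,\partial\rangle\quad(\alpha\in\Gamma),\qquad \tilde\partial(\tau_u)=\langle u,\partial\rangle\quad(u\in U),\tag{7}$$
and such that, if $\varphi(L)\subseteq S'$, also
$$\operatorname{div}'\tilde\partial=-\langle\rho,\partial\rangle.\tag{8}$$

Let $\mathbf f:A^{\otimes k}\to K$ be the homomorphism $a_1\otimes\dots\otimes a_k\mapsto\prod f_i(a_i)$. Let $B$ be the localization of $A^{\otimes k}$ at the prime $\ker\mathbf f$, and extend $\mathbf f$ to $B$. For $X\in W$, write $X_{(i)}$ for $X$ acting on the $i$th factor, and put $X^\Delta=\sum_iX_{(i)}$. Then $\mathbf f\circ X^\Delta=\varphi(X)\circ\mathbf f$ for $X\in L$.

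On the free $B$-module with basis $(\partial_l)_{(i)}$, define
$$\operatorname{Div}\sum_{i,l} b_{il}(\partial_l)_{(i)}=\sum_{i,l}\big((\partial_l)_{(i)}-\rho_l\big)b_{il}.$$
It satisfies the first identity in (1), and $\operatorname{Div}X^\Delta=0$ for $X\in L$.

By (5), there are $X_1,\dots,X_{kn}\in L$ such that the coefficient determinant of the $X_j^\Delta$ lies outside $\ker \mathbf f$. These fields form a $B$-basis. Write $\partial_{(1)}=\sum b_jX_j^\Delta$ with $b_j\in B$, and put
$$\tilde\partial=\sum_j\mathbf f(b_j)\,\varphi(X_j)\in K\otimes D'.$$
Then $\tilde\partial\circ\mathbf f=\mathbf f\circ\partial_{(1)}$. Applying this to $(x^\alpha)^{\otimes k}$ and to the sum of the $k$ copies of $t_u$ gives (7). If $\varphi(L)\subseteq S'$, then
$$\operatorname{div}'\tilde\partial=\sum_j\varphi(X_j)(\mathbf fb_j)=\mathbf f\Big(\sum_jX_j^\Delta b_j\Big)=\mathbf f(\operatorname{Div}\partial_{(1)})=-\langle\rho,\partial\rangle .$$
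Finally, replace $\tilde\partial$ by the average of its finitely many Galois conjugates. This preserves (7) and (8) and puts the coefficients in $Q'$.

By (7), every $F$-linear relation among the $g\alpha$ also holds among the $\alpha$. So $g$ is admissible, and
$$\langle e,\tilde\partial\rangle=\langle\pi e,\partial\rangle\qquad(e\in V_g).\tag{9}$$
Since $U+V=E$, (7) also shows that $\tilde\partial_1,\dots,\tilde\partial_n$ are linearly independent over $Q'$.

**Step 3: the inequality.** Let $u_1,\dots,u_m$ be a basis of a complement of $U_g$ in $U\cap V$. Since $\dim U/(U\cap V)=n-\dim V$, we have
$$m=s(g)-n+\dim V.$$
Choose $v_j\in V_g$ with $\pi v_j=u_j$. Put $y_j=v_j-d\tau_{u_j}$ and $N=\ker\pi$. By (7) and (9), the $y_j$ and the elements of $N$ annihilate every $\tilde\partial_l$.

Write $N=(N\cap U')\oplus N_1$. The $v_j$, together with a basis of $N_1$, are linearly independent modulo $U'$. Indeed, suppose $\sum\lambda_jv_j+z\in U'$ with $\lambda_j\in F$ and $z\in N_1$. This element lies in $U'\cap V_g$, so applying $\pi$ gives $\sum\lambda_ju_j\in U_g$. Hence all $\lambda_j$ vanish, and then $z=0$.

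By Lemma 4.2, the $y_j$ and a basis of $N_1$ are independent over $Q'$ modulo $Q'\otimes U'$. Therefore the $y_j$ and a basis of $N$ are independent over $Q'$. They annihilate $n$ independent fields, so
$$n'-n\ \ge\ m+\dim N=(s(g)-n+\dim V)+(\dim V_g-\dim V).$$
This says $s(g)\le c(g)$.

**Step 4: condition (II).** Assume $\varphi(L)\subseteq S'$ and $U'+F\rho'\subseteq V_g$. Then $V_g^\perp\subseteq U'^\perp$, so (6) gives
$$\operatorname{ct}(\operatorname{div}_0Y)=0\qquad(Y\in Q'\otimes V_g^\perp).\tag{10}$$
Fix $\partial\in D$. Choose $\partial^\circ\in D'$ with $\langle e,\partial^\circ\rangle=\langle\pi e,\partial\rangle$ for all $e\in V_g$. By (9), $Y=\tilde\partial-\partial^\circ$ lies in $Q'\otimes V_g^\perp$. By (8) and (9),
$$\operatorname{div}_0Y=\operatorname{div}_0\tilde\partial=\langle\pi\rho'-\rho,\partial\rangle\in F .$$
By (10) this scalar is zero. Thus $\operatorname{div}_0Y=0$, and since $\partial$ is arbitrary, $\pi\rho'=\rho$.

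For $u\in U$, formula (7) now reads
$$\langle u,\partial\rangle=\partial^\circ(\tau_u)+\operatorname{div}_0(\tau_uY).$$
Let $p_u=\operatorname{ct}(\tau_u)\in\operatorname{Sym}(U')$, and let $t_{u'}$ be its linear part. Taking constant terms and using (10) gives $\langle u,\partial\rangle=\partial^\circ(p_u)$. The degree-zero part of this equation is
$$\langle u,\partial\rangle=\langle u',\partial^\circ\rangle=\langle\pi u',\partial\rangle.$$
The element $u'$ does not depend on $\partial$, so $u=\pi u'$. Hence $U\subseteq\pi(U')$, and (II) holds. ∎

## 6. Theorem A: sufficiency

Let $g$ be admissible with $s=s(g)\le c=c(g)$. Choose a linear section $\iota:U_g\to U'\cap V_g$ of $\pi$, and a basis $u_1,\dots,u_s$ of a complement of $U_g$ in $U$.

Suppose we have closed forms $\eta_1,\dots,\eta_c\in\Omega'$ and $\gamma\in\Gamma'$ such that:

- $\eta_j=db_j$ for $j\le s$, with $b_j\in A'$;
- a basis of $V_g$ together with the $\eta_j$ has determinant in $F^\times x^\gamma$.

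Define an algebra homomorphism $f:A\to A'$ by
$$f(x^\alpha)=x^{g\alpha},\qquad f(t_u)=t_{\iota u}\quad(u\in U_g),\qquad f(t_{u_j})=b_j .$$
For $\partial\in D$, define $\bar\partial\in W'$ by
$$\langle e,\bar\partial\rangle=\langle\pi e,\partial\rangle\quad(e\in V_g),\qquad \langle\eta_j,\bar\partial\rangle=\begin{cases}\langle u_j,\partial\rangle&j\le s,\\0&j>s.\end{cases}$$
Checking on generators gives $\bar\partial\circ f=f\circ\partial$. So $\ker f$ is $D$-stable, and $f$ is injective.

By Lemma 4.3, the fields $\bar\partial$ commute and $\operatorname{div}_0\bar\partial=-\langle\gamma,\bar\partial\rangle$. Hence
$$\varphi\Big(\sum_lX^l\partial_l\Big)=\sum_lf(X^l)\,\bar\partial_l$$
is a Lie homomorphism $W\to W'$. It is injective because $\varphi(X)\circ f=f\circ X$. It satisfies
$$\operatorname{div}'\varphi(X)=f(\operatorname{div}_0X)-\langle\gamma+\rho',\varphi(X)\rangle .$$
Therefore $\varphi(S)\subseteq S'$ provided that
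$$\gamma+\rho'\in V_g\qquad\text{and}\qquad\pi(\gamma+\rho')=\rho.\tag{11}$$

It remains to choose the $\eta_j$ and $\gamma$.

*Under (I).* Take $\gamma=g\rho-\rho'\in\Gamma'$. Then $U'+F\gamma\not\subseteq V_g$, so Lemma 4.4 supplies exact forms $\eta_j$. Condition (11) holds.

*Under (II).* Here $s=0$. Take constant forms $\eta_j$ that complete a basis of $V_g$ to a basis of $E'$, and take $\gamma=0$. Again (11) holds.

*For $W\hookrightarrow W'$.* Condition (11) is not needed. If $c=0$, take $\gamma=0$. If $c>0$, then since $U'+V'=E'$, some $\gamma\in\Gamma'$ has $U'+F\gamma\not\subseteq V_g$, and Lemma 4.4 applies.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $f:A\to A'$ be an algebra isomorphism with $fWf^{-1}=W'$. By duality, this condition is equivalent to the existence of an $f$-semilinear bijection $f_*:\Omega\to\Omega'$ with $f_*(da)=d(fa)$. In particular $n=n'$.

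The space $E$ is spanned by the forms $dt_u$ and $x^{-\alpha}dx^\alpha$. So the images under $f_*$ of a basis of $E$ are closed. Their determinant is a unit, say in $F^\times x^\gamma$ with $\gamma\in\Gamma'$. For $\partial\in D$, Lemma 4.3 gives
$$\operatorname{div}'(f\partial f^{-1})=-\langle\gamma+\rho',f\partial f^{-1}\rangle,\qquad\text{while}\qquad f(\operatorname{div}\partial)=-\langle f_*\rho,f\partial f^{-1}\rangle .$$
By Theorem C(2), each of the statements $S\cong S'$ and $L\cong L'$ is therefore equivalent to the existence of such an $f$ with
$$f_*\rho=\rho'+\gamma.\tag{12}$$

*Necessity.* Since $f$ preserves units, $f(x^\alpha)\in F^\times x^{g\alpha}$ for a group isomorphism $g:\Gamma\to\Gamma'$. Logarithmic differentiation gives $f_*\alpha=g\alpha$. By (12), $f_*$ restricts to a linear isomorphism from $P=V+F\rho$ onto $P'=V'+F\rho'$. It preserves exactness in both directions, so it maps $U\cap P$ onto $U'\cap P'$.

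Choose complements of $P$ and $P'$ inside $U$ and $U'$. Extend $f_*|_P$ by any linear isomorphism between these complements. We obtain $g:E\to E'$ with $gU=U'$, $g\Gamma=\Gamma'$ and $g\rho-\rho'=\gamma\in\Gamma'$. If $P=E$, then $f_*E=E'$. In that case the determinant is constant, so $\gamma=0$.

*Sufficiency.* The map $g$ identifies the algebras of $(E,U,\Gamma,\rho)$ with those of $(E',U',\Gamma',g\rho)$. It remains to show that if $V+F\rho\ne E$, then $\rho$ can be replaced by $\rho-\gamma$ for any $\gamma\in\Gamma$. We use the substitution of [SX, Lemma 2.3].

Choose a hyperplane $H\supseteq V+F\rho$ and an element $u\in U\setminus H$. Let $f$ be the automorphism of $A$ that sends $t_u$ to $x^\gamma t_u$ and fixes all $x^\alpha$ and all $t_w$ with $w\in U\cap H$. Define $f_*$ to fix $H=V+(U\cap H)$ pointwise and to send $u$ to $x^\gamma(u+t_u\gamma)$. Then $f_*(da)=d(fa)$ on generators, hence for all $a$. The determinant of $f_*$ is $x^\gamma$, and $f_*\rho=\rho$. So (12) holds with $\rho'=\rho-\gamma$. ∎

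**Remark 7.1.** Theorem 1.2 of [SZ], in its arXiv version, treats Block algebras with $n=2$ and $\rho=(0,1)$. For $\Gamma\subseteq F\rho$, it asserts that distinct groups $\Gamma$ give non-isomorphic algebras. Theorem B shows that this case needs correcting, and the following example confirms it directly.

Take $\Gamma=\{0\}\times G$ with $1\in G$, and $U=F(1,0)$. The bracket [SZ, (2.8)] is
$$[x^{a,i},x^{b,j}]=\big(i(b-1)-j(a-1)\big)\,x^{a+b,\,i+j-1}\qquad(a,b\in G,\ i,j\geq0),$$
taken modulo the central element $x^{1,0}$. In the basis $e_{a,i}=x^{a+1-i,\,i}$ it becomes
$$[e_{a,i},e_{b,j}]=(ib-ja)\,e_{a+b,\,i+j-1},$$
modulo $e_{0,0}$. Hence $e_{a,i}\mapsto2e_{a/2,\,i}$ is an isomorphism from the algebra with $G=\mathbb Z$ to the algebra with $G=\frac12\mathbb Z$.
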